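\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\sT}{\mathsf T}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title[Full $\Gamma$-expansion for reaction-diffusion models]{Full
$\Gamma$-expansion of the level two large deviations rate functional
of reaction-diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ms I_N$ be the level two large deviations rate functional of the
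Glauber+Kawasaki process on a ring of $N$ sites, with arbitrary
strictly positive local flip rates. In general this Markov chain is
not reversible and its stationary state is not known.

We prove that $\ms I_N$ has a full $\Gamma$-expansion. The term of
order $N$ is the time average of the hydrodynamic action. The term of
order one assigns to each stationary solution of the
reaction-diffusion equation the sum of the positive eigenvalues of the
linearised equation. An unstable zero of order $k\ge2$ of the reaction
term contributes a term of order $N^{-(k-1)/(k+1)}$, given by the
ground state energy of an anharmonic oscillator. On all longer
time-scales, $\ms I_N$ has the same $\Gamma$-limits as the rate
functional of a Markov chain on the stable densities with
exponentially small rates. Only the expansion of this finite-state
functional may require a subsequence. We assume no monotonicity,
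concavity or hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}

The successive $\Gamma$-limits of the Donsker--Varadhan level two rate
functional of a Markov process list its metastable time-scales and
states. This was shown by Di Ges\`u and Mariani \cite{GM} for
reversible diffusions, and by Bertini, Gabrielli and Landim \cite{BGL}
for reversible chains on a fixed finite set. The latter authors ask
for such an expansion when the state space grows, and when the
dynamics is not reversible. In this article we obtain it for an
interacting particle system which has both features, and whose
macroscopic evolution is a nonlinear partial differential equation.

We consider the model of De Masi, Ferrari and Lebowitz \cite{DFL}: a
symmetric exclusion process on $N$ sites, speeded up by $N^2$, plus
spin flips. Its density profile follows the equation
$\partial_t\rho=\Delta\rho+F(\rho)$. For \emph{every} strictly
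positive local flip rate, we prove that the level two rate functional
expands as
\begin{equation}
\label{exp}
\ms I_N \;=\; N\,\ms I^{(-1)} \;+\; \ms I^{(0)}
\;+\; \sum_{k\ge2} N^{-\frac{k-1}{k+1}}\,\ms K^{(k)}
\;+\; \sum_{p=1}^{\mf q}\frac1{\theta^{(p)}_N}\,\ms I^{(p)}\;.
\end{equation}
Both sums are finite, and the terms have the following meaning.
\begin{itemize}
\item[(a)] $\ms I^{(-1)}$ is the least action per unit time of a
stationary random evolution of the profile with a given marginal.
\item[(b)] $\ms I^{(0)}$ is the cost of remaining near a stationary
solution $\varphi$, constant or not. It is the sum of the positive
eigenvalues of $\Delta+F'(\varphi)$.
\item[(c)] $\ms K^{(k)}$ is the cost of remaining near a zero of $F$
of order $k$ which is unstable from at least one side.
\item[(d)] The scales $\theta^{(p)}_N$ are exponential in $N$, and the
functionals $\ms I^{(p)}$ are those of a hierarchy of Markov chains
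among the stable zeros of $F$.
\end{itemize}
Theorem \ref{mt1} proves (a)--(c) along the whole sequence. Theorem
\ref{mt2} reduces all longer time-scales to a finite-state chain, also
along the whole sequence. We do not compute the asymptotics of the
rates of this chain, and so (d) is in general obtained along
subsequences.

After \cite{BGL}, expansions were derived for non-reversible chains on
a fixed set \cite{L}, reversible walks in a potential field
\cite{LMS}, zero-range processes on a fixed set of sites \cite{Ch},
reversible diffusions \cite{LLM} and diffusions on the circle
\cite{LM}. Kim and Seo \cite{KS} treat non-reversible diffusions with
hyperbolic equilibria, given the metastable hierarchy, and they single
out the construction of this hierarchy without an explicit stationary
state as a central open problem. In all these works the macroscopic
variable is finite-dimensional. To our knowledge, \eqref{exp} is the
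first full expansion for a system with a hydrodynamic limit. Here the
stationary state is unknown, and the stationary solutions are in
general neither isolated nor hyperbolic.

For the present model, the dynamical and static large deviations were
studied in \cite{JLV, BL, LT, FLT}, slow mixing in \cite{Ts}, and the
fluctuations at a stable cubic zero of $F$ in \cite{DL, CLT}. Term (a)
is the analogue of a functional found in \cite{BGL2} for weakly
asymmetric exclusion. Term (b) is an infinite-dimensional counterpart
of Kifer's theorem \cite{Ki} on the escape from a hyperbolic fixed
point.

The arguments of \cite{BGL} rest on capacities and on the Dirichlet
form, which cannot be computed here. We work instead with principal
eigenvalues, and observe the process at integer times. Proposition
\ref{step} shows that it is then a random perturbation of size
$N^{-1/2}$ of the time-one map of the equation, \emph{uniformly over
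all initial configurations}. Its proof uses the dual process of
\cite{DFL, DP}. A test function which decays polynomially away from a
centre-stable manifold then gives (b). For (d) we prove that the
process regenerates in a well at a cost $e^{-\epsilon N}$, which is
negligible compared with the cost of leaving the well.

\section{The model}

Let $\bb T_N=\bb Z/N\bb Z$ and $\Omega_N=\{0,1\}^{\bb T_N}$. For a
cylinder function $g$, write $g_x(\eta)=g(\eta(x+\cdot))$, and let
$\tilde g(\alpha)$ be the mean of $g$ under the Bernoulli product
measure of density $\alpha$. Fix a strictly positive cylinder function
$c$ which depends on $\eta(y)$, $|y|\le\ell$, where $\ell\ge1$. The
process $(\eta_t:t\ge0)$ has generator
\begin{equation*}
\ms L_Nf(\eta)=N^2\sum_{x\in\bb T_N}[f(\eta^{x,x+1})-f(\eta)]
+\sum_{x\in\bb T_N}c_x(\eta)\,[f(\eta^x)-f(\eta)]\;,
\end{equation*}
where $\eta^{x,x+1}$ is obtained by exchanging two occupation
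variables and $\eta^x$ by flipping one. Denote by $\mb P_\eta$,
$\mb E_\eta$ its law and expectation, and by $p_t(\eta,\eta')$ its
transition probabilities. The constants $C<\infty$ and $\mf c>0$ do
not depend on $N$ and may change from line to line. All estimates are
meant for $N$ large.

We use the following graphical construction. Let $c_0=\min c$,
$c_1=\max c$. Each bond carries exchange marks at rate $N^2$, which
move the sites along $N$ \emph{stirring lines}. Each site carries
\emph{flip marks} of three kinds. The marks ``write $0$'' and ``write
$1$'' have rate $c_0$ each. Marks of the third kind have rate
$c_1-c_0$, and flip the variable with probability
$(c_x-c_0)/(c_1-c_0)$. Given the exchange marks, the flip marks on the
different lines are independent Poisson processes of rate
$\bar c=c_0+c_1$. Asking that each line carries exactly one mark,
which writes the right value, gives
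\begin{equation}
\label{harn}
p_t(\eta,\eta')\;\ge\;e^{-CN}\;,\qquad
\eta,\eta'\in\Omega_N\;,\;\; 1/2\le t\le1\;.
\end{equation}

\subsection*{The hydrodynamic equation}

Let $\bb T=\bb R/\bb Z$, and let $\ms M$ be the set of measurable
profiles $\rho:\bb T\to[0,1]$. Denote by $\<\cdot,\cdot\>$ and
$\|\cdot\|_2$ the scalar product and the norm of $L^2(\bb T)$, and by
$\|\cdot\|$ the norm of $H^{-1}(\bb T)$:
$\|\rho\|^2=\sum_j|\hat\rho(j)|^2/(1+4\pi^2j^2)$. This norm metrises
weak convergence on $\ms M$ and makes $\ms M$ compact. Balls of
$\ms M$ are denoted by $\ms B_r(\rho)$. We identify functions on
$\bb T_N$ with step functions on $\bb T$, so that
$\Omega_N\subset\ms M$, and write $g_\bullet(\eta)$ for
$x\mapsto g_x(\eta)$. Rounding the primitive of $N\rho$ produces
$\eta\in\Omega_N$ with $\|\eta-\rho\|\le C/N$.

Let $B(\alpha)$, $D(\alpha)$ be the Bernoulli means of $(1-\eta(0))c$
and $\eta(0)c$. Then $B=(1-\alpha)B_0$ and $D=\alpha D_0$ for
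polynomials $B_0$, $D_0$ which are positive on $[0,1]$. Set
\begin{equation*}
F=B-D\;,\qquad G=B+D\;,\qquad \chi(\alpha)=\alpha(1-\alpha)\;.
\end{equation*}
Denote by $S_t:\ms M\to\ms M$ the semiflow of
$\partial_t\rho=\Delta\rho+F(\rho)$, and by $\ms S\subset\ms M$ the set
of its stationary solutions. Lemma \ref{pde} collects the properties
of $S_t$ which we need.

As $F$ is a polynomial with $F(0)>0>F(1)$, it has finitely many zeros
in $(0,1)$. We identify them with constant profiles. A zero $a$ has
order $k$ if $F(a+x)=f_ax^k+O(x^{k+1})$ with $f_a\neq0$. It is a
\emph{well} if $k$ is odd and $f_a<0$. Let $\ms W\neq\varnothing$ be
the set of wells, and $\ms Z_k$ the set of zeros of order $k$ which
are not wells.

\subsection*{The rate functional}

Let $\ms P(\ms M)$ be the compact space of probability measures on
$\ms M$. The level two rate functional \cite{DV} is
\begin{equation*}
\ms I_N(\mu)=\sup_{u>0}\;-\int\frac{\ms L_Nu}{u}\,d\mu
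\quad\text{if }\mu(\Omega_N)=1\;,\qquad
\ms I_N(\mu)=\infty\quad\text{otherwise}\;.
\end{equation*}
Functionals $\ms J_N$ $\Gamma$-converge to $\ms J$ if, for each $\mu$,
$\liminf\ms J_N(\mu_N)\ge\ms J(\mu)$ for all $\mu_N\to\mu$, and
$\ms J_N(\mu_N)\to\ms J(\mu)$ for some $\mu_N\to\mu$. Following
\cite{LMS, LLM, KS}, a finite list of scales, each negligible with
respect to the next, is a \emph{full $\Gamma$-expansion} if:
\begin{itemize}
\item multiplied by any of these scales, $\ms I_N$ $\Gamma$-converges;
\item multiplied by a scale negligible with respect to the first one,
it $\Gamma$-converges to $0$;
\item each limit is finite exactly on the zero set of the previous
one, and the zero set of the last limit is a singleton.
\end{itemize}

\section{The main results}

We first define the limits. Let $h(b\,|\,B)=b\log(b/B)-b+B$. The
action of a continuous path $\rho:[0,T]\to\ms M$ is
\begin{equation}
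\label{act}
\ms A_T(\rho)=\inf\int_0^T\!\!\int_{\bb T}\Big\{\frac{j^2}{4\chi(\rho)}
+h\big(b\,|\,B(\rho)\big)+h\big(d\,|\,D(\rho)\big)\Big\}\;.
\end{equation}
The infimum is over integrable functions $j$, $b\ge0$, $d\ge0$ such
that $\partial_t\rho=\Delta\rho-\nabla j+b-d$ in the weak sense. The
action is additive in time, and we set it equal to $\infty$ on
discontinuous paths. Let
\begin{equation*}
\ms I^{(-1)}(\mu)=\inf_Q E_Q[\ms A_1]\;,
\end{equation*}
where $Q$ runs over the stationary probability measures on
$C(\bb R_+,\ms M)$ with one-time marginal $\mu$.

For $\varphi\in\ms S$, let $\zeta(\varphi)$ be the sum of the positive
eigenvalues, counted with multiplicity, of
$\mc H_\varphi=\Delta+F'(\varphi)$ on $L^2(\bb T)$. Set
\begin{equation*}
\ms I^{(0)}(\mu)=\int\zeta\,d\mu\quad\text{if }\mu(\ms S)=1\;,\qquad
\ms I^{(0)}(\mu)=\infty\quad\text{otherwise}\;.
\end{equation*}

For $k\ge2$ and $a\in\ms Z_k$, let $\kappa(a)$ be the lowest
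eigenvalue, on $L^2(\bb R)$, of
\begin{equation}
\label{osc}
-\frac{G(a)}2\,\frac{d^2}{dz^2}+\frac{f_a^2\,z^{2k}}{2G(a)}
+\frac{k f_a\,z^{k-1}}2\;.
\end{equation}
It is positive by Lemma \ref{diff}. Set
\begin{equation*}
\ms K^{(k)}(\mu)=\sum_{a\in\ms Z_k}\kappa(a)\,\mu(\{a\})
\quad\text{if }\;\mu\Big(\ms W\cup\bigcup_{j\ge k}\ms Z_j\Big)=1\;,
\end{equation*}
and $\ms K^{(k)}(\mu)=\infty$ otherwise.

\begin{theorem}
\label{mt1}
Let $c$ be a strictly positive cylinder function. Then:
\begin{itemize}
\item[(a)] $N^{-1}\ms I_N$ $\Gamma$-converges to $\ms I^{(-1)}$, which
vanishes exactly on $\ms P(\ms S)$. If $N\beta_N\to0$, then
$\beta_N\ms I_N$ $\Gamma$-converges to $0$.
\item[(b)] $\ms I_N$ $\Gamma$-converges to $\ms I^{(0)}$, which
vanishes exactly on $\ms P(\ms W\cup\bigcup_{k\ge2}\ms Z_k)$.
\item[(c)] For each $k\ge2$, $N^{(k-1)/(k+1)}\ms I_N$
$\Gamma$-converges to $\ms K^{(k)}$.
\end{itemize}
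\end{theorem}

The second result covers all remaining time-scales.

\begin{theorem}
\label{mt2}
There exist jump rates $R_N(a,a')$, $a\neq a'\in\ms W$, with
$e^{-CN}\le R_N(a,a')\le e^{-\mf cN}$ and the following property. Let
$\widehat{\ms I}_N$ be the level two rate functional of the chain on
$\ms W$ with these rates, set equal to $\infty$ outside
$\ms P(\ms W)$. For every sequence $\beta_N\ge N$, and along any
subsequence, $\beta_N\ms I_N$ $\Gamma$-converges if and only if
$\beta_N\widehat{\ms I}_N$ does, and the limits coincide.
\end{theorem}

To expand $\widehat{\ms I}_N$ we use Landim's extension \cite{L} of
\cite{BGL} to non-reversible chains. Consider irreducible chains on a
fixed finite set whose rates converge, not all to zero. Assume that,
for each $m$, the ratio of any two products of $m$ rates has a limit
in $[0,\infty]$. Then the level two functional $\Gamma$-converges to
that of the limiting chain. This limit is the first term of an
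expansion whose other terms are the level two functionals of the
chains in the tree construction of \cite{BGL}. Each term is finite
exactly on the zero set of the previous one, and the last zero set is
a singleton.

\begin{corollary}
\label{cor}
Every sequence of integers has a subsequence along which \eqref{exp},
with the first sum restricted to the $k$ for which
$\ms Z_k\neq\varnothing$, is a full $\Gamma$-expansion. If $|\ms W|=1$,
then $\mf q=0$ and no subsequence is needed.
\end{corollary}

\begin{proof}
If $|\ms W|=1$, this is Theorem \ref{mt1}. Otherwise, let
$\theta^{(1)}_N=1/\max R_N$. By a diagonal argument, the rates
$\theta^{(1)}_NR_N$ satisfy the hypotheses of \cite{L} along a
subsequence. Theorem \ref{mt2} transfers the resulting expansion to
$\ms I_N$. Its first term is finite exactly on $\ms P(\ms W)$, which
is the zero set of the last term given by Theorem \ref{mt1}.
\end{proof}

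\smallskip\noindent{\bf Example.} Let $s=2\eta-1$, and take the rates
of \cite{DFL},
\begin{equation*}
c=A\,[1-\gamma s(0)s(1)]\,[1-\gamma s(0)s(-1)]\;,
\qquad A>0\;,\;\;1/2<\gamma<1\;.
\end{equation*}
Then $F(\rho)=A[(2\gamma-1)m-\gamma^2m^3]$, where $m=2\rho-1$. There
are two wells $a_\pm$, and
\begin{equation*}
\zeta(1/2)=\sum_{j\in\bb Z}\big(2A(2\gamma-1)-4\pi^2j^2\big)^+\;.
\end{equation*}
For large $A$, the set $\ms S$ also contains circles of non-constant
profiles. The dynamics is invariant under $\eta\mapsto1-\eta$, so
Theorem \ref{mt2} forces $R_N(a_+,a_-)/R_N(a_-,a_+)\to1$. Hence, along
the whole sequence,
\begin{equation*}
\ms I_N=N\ms I^{(-1)}+\ms I^{(0)}+R_N(a_+,a_-)\,\ms I^{(1)}\;,
\end{equation*}
where $\ms I^{(1)}(\mu)=\big(\sqrt{\mu(\{a_+\})}-\sqrt{\mu(\{a_-\})}\,\big)^2$
on $\ms P(\ms W)$.

\begin{remark}
The restriction to one space dimension is used in Proposition
\ref{step} and in Lemma \ref{pde}. We make no claim in higher
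dimensions.
\end{remark}

\section{The first time-scale}

In this section we translate $\Gamma$-convergence into asymptotics of
eigenvalues, and prove Theorem \ref{mt1}.(a).

\subsection*{Principal eigenvalues}

For $U:\ms M\to\bb R$ bounded, let $\Lambda_N(U)$ be the Perron
eigenvalue of $\ms L_N+U$. By the Donsker--Varadhan formula,
$\Lambda_N(U)=\sup_\mu\{\mu(U)-\ms I_N(\mu)\}$. For a functional
$\ms J$ on $\ms P(\ms M)$ and $V\in C(\ms M)$, let
$\ms J^*(V)=\sup_\mu\{\mu(V)-\ms J(\mu)\}$.

\begin{lemma}
\label{dual}
Let $\beta_N>0$. Every subsequence of $\beta_N\ms I_N$ has a
$\Gamma$-convergent subsequence. Along it,
$\beta_N\Lambda_N(V/\beta_N)\to\ms J^*(V)$ for all $V\in C(\ms M)$,
where $\ms J$ is the limit. Moreover, $\ms J$ is convex and
$\ms J(\mu)=\sup_V\{\mu(V)-\ms J^*(V)\}$.
\end{lemma}

\begin{proof}
On a compact metric space $\Gamma$-convergence is sequentially
compact, is stable under continuous perturbations, and implies the
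convergence of minima \cite{DM}. The limit is lower semicontinuous and
inherits convexity, so the Fenchel--Moreau theorem applies.
\end{proof}

Note also that if $\beta_N\ms I_N$ $\Gamma$-converges to $\ms J$ and
$\beta'_N/\beta_N\to\infty$, then every $\Gamma$-limit point of
$\beta'_N\ms I_N$ is infinite on $\{\ms J>0\}$.

\begin{lemma}
\label{fk}
Let $U:\ms M\to\bb R$ be bounded.
\begin{itemize}
\item[(a)] For $t>0$,
$e^{t\Lambda_N(U)}\le\max_\eta\mb E_\eta[e^{\int_0^tU(\eta_s)ds}]
\le e^{CN+2\|U\|_\infty}\,e^{t\Lambda_N(U)}$.
\item[(b)] For $m\in\bb N$,
$e^{m\Lambda_N(U)}\le\max_\eta\mb E_\eta[e^{\sum_{n<m}U(\eta_n)}]$.
\item[(c)] Let $\varnothing\neq K\subset\Omega_N$ and $O\subset\ms M$.
If $\mb P_\eta[\eta_s\in O\text{ for all }s\le t,\ \eta_t\in K]\ge p$
for all $\eta\in K$, then $\Lambda_N(U)\ge\inf_OU+t^{-1}\log p$.
\end{itemize}
\end{lemma}

\begin{proof}
The Perron eigenfunction $u$ satisfies
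$e^{t\Lambda_N(U)}u(\eta)=\mb E_\eta[e^{\int_0^tU}u(\eta_t)]$. Taking
$t=1$ and using \eqref{harn} gives
$\max u\le e^{CN+2\|U\|_\infty}\min u$, and (a) follows. For (b),
write $\int_0^{km}U=\int_0^1\sum_{n<km}U(\eta_{n+s})\,ds$, apply
Jensen's inequality and the Markov property, and let $k\to\infty$. For
(c), iterate the hypothesis and use (a).
\end{proof}

\subsection*{Large deviations of the trajectories}

For a smooth function $H$ on $[0,T]\times\bb T$, let
\begin{align*}
J_H(\rho)={}&\<\rho_T,H_T\>-\<\rho_0,H_0\>
-\int_0^T\<\rho,(\partial_t+\Delta)H\>\,dt\\
&-\int_0^T\Big\{\<\chi(\rho),(\nabla H)^2\>+\<B(\rho),e^H-1\>
+\<D(\rho),e^{-H}-1\>\Big\}\,dt\;.
\end{align*}
The second line is minus the Legendre transform in $(j,b,d)$ of the
integral in \eqref{act}, evaluated at $(\nabla H,H,-H)$. This integral
is convex in $(j,b,d)$ and has weakly compact level sets in $L^1$. By
the minimax theorem, $\ms A_T=\sup_HJ_H$ on continuous paths.

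We quote three facts from \cite{JLV, LT}. The concavity of $B$ and $D$
assumed in \cite{LT} is not used in their proofs. Let $\delta>0$, and
let $\iota_\epsilon$ be the uniform density on $[-\epsilon,\epsilon]$.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{\epsilon\to0}\limsup_N\frac1N\log
\max_\eta\mb P_\eta\Big[\sup_{s,t\le T,\,|t-s|\le\epsilon}
\|\eta_t-\eta_s\|>\delta\Big]=-\infty$.
\item[(ii)] The same holds for the event
$|\int_0^T\<H_t,g_\bullet(\eta_t)-\tilde g(\eta_t*\iota_\epsilon)\>dt|>\delta$,
if $g$ is a cylinder function and $H$ is continuous.
\item[(iii)] If $\rho:[0,T]\times\bb T\to(0,1)$ is smooth and
$\eta^N\to\rho_0$, then every neighbourhood of $\rho$ has
$\mb P_{\eta^N}$-probability at least $e^{-N\ms A_T(\rho)-o(N)}$.
\end{itemize}
The description of paths by their fluxes, as in \cite{BL}, lets us
complete these facts without concavity.

\begin{proposition}
\label{ldp}
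Let $\Sigma_N\subset\Omega_N$ be such that $\log|\Sigma_N|=o(N)$ and
every profile is a limit of elements of $\Sigma_N$. If $\eta_0$ is
uniform on $\Sigma_N$, then $(\eta_t:t\le T)$ satisfies a large
deviations principle in $D([0,T],\ms M)$ with speed $N$ and good rate
function $\ms A_T$.
\end{proposition}

\begin{proof}
By (i), the laws are exponentially tight and discontinuous paths have
infinite rate. It is therefore enough to prove matching upper and
lower bounds for small neighbourhoods of a continuous path $\rho$.

Fix $H$. Let $J^\epsilon_H$ be $J_H$ with $\chi$, $B$, $D$ evaluated
at $\rho*\iota_\epsilon$. It is continuous at $\rho$, and
$J^\epsilon_H(\rho)\to J_H(\rho)$ as $\epsilon\to0$. By (ii), for
small $\epsilon$ the exponential martingale of $N\<\eta_t,H_t\>$ is at
least $\exp N\{J^\epsilon_H(\eta_\cdot)-\delta\}$, outside an event of
arbitrarily large exponential cost. Hence small neighbourhoods of
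$\rho$ have probability at most $\exp\{-N[J_H(\rho)-3\delta]\}$.
Optimising over $H$ gives the upper bound.

For the lower bound, let $(j,b,d)$ have finite cost in \eqref{act}.
Continue $\rho$ after time $T$ by the semiflow, at no cost. Let
$k_\epsilon*$ be a smooth space-time average over
$[t,t+\epsilon]\times[x-\epsilon,x+\epsilon]$, and set
\begin{equation*}
(\rho,j,b,d)^\epsilon=(1-2\epsilon)\,k_\epsilon*(\rho,j,b,d)
+2\epsilon\,(1/2,0,0,0)\;.
\end{equation*}
The linear constraint is preserved. The path $\rho^\epsilon$ is
smooth, takes values in $(0,1)$, and converges to $\rho$ in
$C([0,T],\ms M)$ and in measure. Write the integrand of \eqref{act} as
\begin{equation*}
\Big[\frac{j^2}{4\chi(\rho)}+b\log\frac b{1-\rho}+d\log\frac d\rho\Big]
+\Big[G(\rho)-b\,(1+\log B_0(\rho))-d\,(1+\log D_0(\rho))\Big]\;.
\end{equation*}
The first bracket is jointly convex in $(\rho,j,b,d)$ and vanishes at
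$(1/2,0,0,0)$. By Jensen's inequality, its integral does not increase
in the limit $\epsilon\to0$. The integral of the second bracket
converges, because $b^\epsilon$, $d^\epsilon$ converge in $L^1$ and
the coefficients are bounded and continuous. Thus
$\limsup\ms A_T(\rho^\epsilon)$ is at most the cost of $(j,b,d)$, and
(iii) completes the proof.
\end{proof}

We may add any configuration to $\Sigma_N$, and $\ms A_1$ vanishes
only on the orbits of $S_t$. Hence, for each $\delta>0$ there is
$\mf c>0$ such that
\begin{equation}
\label{conc}
\max_\eta\mb P_\eta\Big[\sup_{t\le1}\|\eta_t-S_t\eta\|>\delta\Big]
\;\le\;e^{-\mf cN}\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mt1}.(a)]
Fix $V\in C(\ms M)$, and let
$z_T=\sup_\rho\{\int_0^TV(\rho_t)dt-\ms A_T(\rho)\}$. Add to
$\Sigma_N$ the configuration which maximises
$\mb E_\eta[\exp N\int_0^TV]$. By Varadhan's lemma and Lemma
\ref{fk}.(a), all limit points of $N^{-1}\Lambda_N(NV)$ lie within
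$(C+2\|V\|_\infty)/T$ of $z_T/T$.

We claim that, as $T\to\infty$ along the integers, $z_T/T$ converges
to
\begin{equation*}
(\ms I^{(-1)})^*(V)=\sup_QE_Q[V(\rho_0)-\ms A_1]\;.
\end{equation*}
By stationarity and additivity, this supremum is at most $z_T/T$.
Conversely, continue an optimal path for $z_T$ by the semiflow, and
let $Q_T$ be the law of its shift by a uniform time in $[0,T]$. Then
$E_{Q_T}[\ms A_n]\le n\ms A_T/T\le2n\|V\|_\infty$. As $\ms A_n$ is a
good rate function, the laws $Q_T$ are tight. Their limit points are
stationary, and the claim follows by lower semicontinuity.

The same compactness shows that $\ms I^{(-1)}$ is lower semicontinuous
and that the infimum defining it is attained. It is clearly convex, so
Lemma \ref{dual} gives the $\Gamma$-convergence. It vanishes exactly
on the $S_t$-invariant measures, which form $\ms P(\ms S)$ by Lemma
\ref{pde}.(c). Finally, it is finite at the Dirac mass of each smooth
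profile with values in $(0,1)$, and therefore on a dense set. This
proves the last assertion.
\end{proof}

\section{Preliminary estimates}

From now on we observe the process at integer times. Write $X_n=\eta_n$
and define $\xi_n$ by
\begin{equation*}
X_{n+1}=S_1X_n+N^{-1/2}\,\xi_{n+1}\;.
\end{equation*}

\begin{proposition}
\label{step}
Uniformly in $\eta\in\Omega_N$:
\begin{itemize}
\item[(a)] $\mb P_\eta[\|\xi_1\|>x]\le Ce^{-\mf c\sqrt x}$ for all $x>0$;
\item[(b)] $|\mb E_\eta\<\xi_1,1\>|\le CN^{-1/2}\log N$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] If $\eta^N\to\varphi\in\ms S$ and $H$ is smooth, then under
$\mb P_{\eta^N}$ the variable $\<\xi_1,H\>$ converges in law to a
centred Gaussian of variance
\begin{equation*}
\int_0^1\Big\{\<2\chi(\varphi),(\nabla e^{s\mc H_\varphi}H)^2\>
+\<G(\varphi),(e^{s\mc H_\varphi}H)^2\>\Big\}\,ds\;.
\end{equation*}
This variance is positive if $H\ne0$.
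\end{itemize}
\end{proposition}

The proof needs two lemmata. Let $\nabla_N$, $\Delta_N$ be the discrete
gradient and Laplacian, and set $\omega(t)=(1+N\sqrt t)^{-1}$. For
$t\le1$, three quantities are bounded by $C\omega(t)$, by the local
limit theorem: the kernel of $e^{t\Delta_N}$, the $\ell^1$ norm of its
increments, and $\|(e^{t\Delta_N}-e^{t\Delta})h\|_\infty$ for step
functions $|h|\le1$.

Let $\psi=(1-2\eta(0))c$, so that $\tilde\psi=F$. Let $\nu_u$ be the
product measure with density $u:\bb T_N\to[0,1]$. Define $u_t$ by
\begin{equation*}
\partial_tu_t(x)=\Delta_Nu_t(x)+\nu_{u_t}(\psi_x)\;,\qquad u_0=\eta\;.
\end{equation*}
It takes values in $[0,1]$. Duhamel's formula and Gronwall's
inequality give, for $t\le1$,
\begin{equation}
\label{grad}
|u_t(x+1)-u_t(x)|\le C\omega(t)\;,\qquad
\|u_t-S_t\eta\|_\infty\le C\omega(t)\;.
\end{equation}

\begin{lemma}
\label{chaos}
If $|f|\le1$ depends on at most $n$ sites and $t\le1$, then
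\begin{equation*}
|\mb E_\eta[f(\eta_t)]-\nu_{u_t}(f)|\le C_n\,\omega(t)\log N\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f_s$ be the composition of $f$ with the random map given by the
marks in $[t-s,t]$. Then $|f_s|\le1$, and $f_s$ depends only on a set
of sites $\ms D_s$. This set is obtained by following the stirring
lines backwards and adding, at each flip mark met, all sites within
distance $\ell$. Differentiating
$s\mapsto E[\nu_{u_{t-s}}(f_s)]$ yields
\begin{equation*}
\mb E_\eta[f(\eta_t)]-\nu_{u_t}(f)=\int_0^tE[\mc R_{t-s}(f_s)]\,ds\;,
\quad\text{where}\quad
\mc R_t(h)=\nu_{u_t}(\ms L_Nh)-\partial_t\nu_{u_t}(h)\;.
\end{equation*}
Write $\partial_xh=h|_{\eta(x)=1}-h|_{\eta(x)=0}$. As $\nu_u(h)$ is
multilinear in $u$,
\begin{equation*}
\mc R_t(h)=-N^2\sum_x[u_t(x+1)-u_t(x)]^2\,
\nu_{u_t}(\partial_x\partial_{x+1}h)
+\sum_x{\rm Cov}_{\nu_{u_t}}(\psi_x,\partial_xh)\;.
\end{equation*}
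The terms indexed by $x$ vanish unless $h$ depends on $x$ and on
another site within distance $\ell$. By \eqref{grad},
$|\mc R_{t-s}(f_s)|\le CN^2\omega(t-s)^2\,n_s$, where $n_s$ is the
number of pairs of $\ms D_s$ at distance at most $\ell$.

The difference of two stirring lines is a symmetric nearest-neighbour
walk on a cycle of $N-1$ points, with rates $N^2$ or $2N^2$. By Nash's
inequality its transition probabilities are at most $C\omega(s)$. New
pairs are created at a rate bounded by $C|\ms D_s|^2$, and $|\ms D_s|$
is dominated by a branching process with bounded offspring. Therefore
\begin{equation*}
E[n_s]\le C_n\omega(s)+C_n\int_0^s\omega(s-v)\,dv\le C_n\omega(s)\;.
\end{equation*}
Splitting the integral at $t/2$ shows that
$\int_0^tN^2\omega(t-s)^2\omega(s)\,ds\le C\omega(t)\log N$.
\end{proof}

Let $\delta=N^{-2/3}$, so that $\omega(\delta)\le\delta$. Set
$v_s=e^{\delta\Delta_N}\eta_{s-\delta}$ for $s\ge\delta$, and $v_s=u_s$
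for $s<\delta$. Denote by $|\cdot|_p$ the norm of $L^p(\mb P_\eta)$,
$p\ge2$. By Freedman's inequality \cite{Fr}, a martingale whose
predictable quadratic variation is at most $\sigma^2$, and whose jumps
are at most $K$, has $L^p$ norm at most $Cp(\sigma+K)$.

\begin{lemma}
\label{bg}
For each cylinder function $g$, $t\le1$, and deterministic
$H:[0,t]\times\bb T_N\to\bb R$,
\begin{equation*}
\Big|\int_0^t\<H_s,g_\bullet(\eta_s)-\tilde g(v_s)\>\,ds\,\Big|_p
\le Cp\,\|H\|_\infty\,\delta\log N\;.
\end{equation*}
\end{lemma}

\begin{proof}
Assume that $|H|\le1$, and discard the interval $[0,\delta]$. Let
$(\mc F_s)$ be the natural filtration. Apply Lemma \ref{chaos} and
\eqref{grad} between the times $s-\delta$ and $s$, to $g_x$ and to the
products $g_xg_y$. Given $\mc F_{s-\delta}$, the variable
$\<H_s,g_\bullet(\eta_s)\>$ has mean
$\<H_s,\tilde g(v_s)\>+O(\delta\log N)$ and variance $O(\delta\log N)$.

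Let $d_j$ be the integral over $[j\delta,(j+1)\delta]\cap[0,t]$ of this
variable minus its conditional mean. Then $d_j$ is
$\mc F_{(j+1)\delta}$-measurable and $|d_j|\le C\delta$. Given
$\mc F_{(j-1)\delta}$, it is centred with variance at most
$C\delta^3\log N$. Apply Freedman's inequality to the sums over even
and over odd $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Assertion (b) follows from Lemma \ref{chaos} and \eqref{grad}.

Let $q_s$ be deterministic with $|q_s|\le C$, and let $H_s$ solve
$\partial_sH+\Delta_NH+q_sH=0$ on $[0,t]$. Dynkin's formula,
\eqref{grad} and Lemma \ref{bg}, for $g=\psi$ and $g=\eta(0)$, give
\begin{equation}
\label{dyn}
\<\eta_t-u_t,H_t\>=M_t+\int_0^t\<H_s,F(v_s)-F(u_s)-q_s(v_s-u_s)\>\,ds+\mc E\;,
\end{equation}
where $|\mc E|_p\le Cp\|H_t\|_\infty\delta\log N$. The martingale $M$
has jumps bounded by $C\|H_t\|_\infty/N$, and
\begin{equation}
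\label{qv}
N\<M\>_t=\int_0^t\Big\{\big\<[\eta_s(\cdot+1)-\eta_s]^2,(\nabla_NH_s)^2\big\>
+\<c_\bullet(\eta_s),H_s^2\>\Big\}\,ds\;.
\end{equation}
By the energy estimate for $H$, this is at most $C\|H_t\|_2^2$.

We use \eqref{dyn} twice. First take $q=0$, final time $t-\delta$, and
final datum $Ne^{\delta\Delta_N}(x,\cdot)$. Each $H_s$ is then a
probability density, and $\|H_s\|_\infty$, $\|H_s\|_2^2$ are at most
$C\delta^{-1/2}$. The left-hand side is $v_t(x)-u_t(x)+O(\delta)$.
Since $N^{-1/2}\delta^{-1/4}=\delta^{1/2}$, Gronwall's inequality yields
\begin{equation}
\label{vu}
\sup_{t\le1}\max_x|v_t(x)-u_t(x)|_p\le Cp\,\delta^{1/2}\log N\;.
\end{equation}
Next take $t=1$, $q_s=F'(u_s)$, and as final datum the cell averages
of a bounded function $H$. The integrand in \eqref{dyn} is now
quadratic in $v_s-u_s$. By \eqref{vu} and \eqref{grad},
\begin{equation}
\label{lin}
\big|\<\xi_1,H\>-\sqrt N\,M_1\big|_p\le Cp^2\,\|H\|_\infty\,N^{-1/6}\log^2N\;.
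\end{equation}
In particular, $|\<\xi_1,H\>|_p\le Cp^2\|H\|_\infty$. Apply this to the
Fourier modes. As $\sum_j(1+4\pi^2j^2)^{-1}<\infty$, we get
$|\,\|\xi_1\|\,|_p\le Cp^2$, which implies (a).

In the setting of (c), $u\to\varphi$ in $L^2([0,1]\times\bb T)$, by
\eqref{grad} and Lemma \ref{pde}.(a). By \eqref{vu}, $v\to\varphi$ in
the same space, in probability. The energy estimate shows that $H_s$
and $\nabla_NH_s$ converge in this space to $e^{(1-s)\mc H_\varphi}H$
and to its gradient. By Lemma \ref{bg}, \eqref{qv} converges in
probability to the stated variance. The martingale central limit
theorem and \eqref{lin} complete the proof.
\end{proof}

We close this section with a consequence of the maximum principle. Let
$J=[\alpha_-,\alpha_+]\subset[0,1]$ with $F(\alpha_-)>0>F(\alpha_+)$,
and let $\ms M_J$ be the set of profiles with values in $J$. The map
$S_1$ sends $\ms M_J$ to profiles with values in a compact subinterval
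of the interior of $J$. By Lemma \ref{pde}.(a), for all small $r>0$,
\begin{equation}
\label{trap}
{\rm dist}(\rho,\ms M_J)\le r\quad\Longrightarrow\quad S_1\rho\in\ms M_J\;.
\end{equation}
Thus $X_n$ stays in the $r$-neighbourhood of $\ms M_J$ as long as
$N^{-1/2}\|\xi_n\|\le r$.

Let $a$ be a well and $O$ a neighbourhood of $a$. Take a small
interval $J$ around $a$, and combine \eqref{trap} with \eqref{conc} and
Lemma \ref{fk}.(c). We obtain $r_0$, $\mf c>0$ such that, for all
$\eta\in\ms B_{r_0}(a)$, $t>0$ and bounded $U$,
\begin{gather}
\label{well}
\mb P_\eta[\eta_s\notin O\text{ for some }s\le t]\le(1+t)\,e^{-\mf cN}\;,\\
\label{well2}
\Lambda_N(U)\ge\inf_OU-2e^{-\mf cN}\;.
\end{gather}

\section{The term of order one}

The set $\ms S$ is compact. By Lemma \ref{pde}.(a), its topology is
that of uniform convergence, so $\zeta$ is continuous and
$\ms I^{(0)}$ is convex and lower semicontinuous. By Lemma \ref{dual},
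the $\Gamma$-convergence in Theorem \ref{mt1}.(b) amounts to
\begin{equation}
\label{ev}
\lim_{N\to\infty}\Lambda_N(V)=\max_{\varphi\in\ms S}\,
\{V(\varphi)-\zeta(\varphi)\}\;,\qquad V\in C(\ms M)\;.
\end{equation}

In the next two lemmata we fix $\varphi\in\ms S$, and write
$\zeta=\zeta(\varphi)$, $\sT=e^{\mc H_\varphi}$. In their proofs we use
the equivalent Hilbert norm $\<x,(K-\mc H_\varphi)^{-1}x\>^{1/2}$, $K$
large, for which the eigenfunctions of $\mc H_\varphi$ are orthogonal.
These eigenfunctions are smooth, so Proposition \ref{step}.(c) and the
Markov property have the following consequence. If
$X_0\to\varphi$, then the projections of $\xi_1,\dots,\xi_n$ on the
span of finitely many eigenfunctions converge to independent
non-degenerate centred Gaussian vectors $g_1,\dots,g_n$ with the same
law.

\begin{lemma}
\label{up}
For each $\epsilon>0$ there are a neighbourhood $O$ of $\varphi$ and
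$\gamma<\infty$ such that, for $N$ large and all $m\ge1$,
\begin{equation*}
\max_\eta\mb P_\eta[X_n\in O\text{ for }0\le n<m]\le N^\gamma e^{-(\zeta-\epsilon)m}\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\zeta>\epsilon$. Let $E^u$ be the span of the
eigenfunctions with positive eigenvalues, $\lambda_*$ the least of
these eigenvalues, and $E^s$ the orthogonal complement of $E^u$.
Superscripts $u$, $s$ denote the projections. Note that
$\|\sT\|\le1$ on $E^s$ and $\|\sT^{-1}\|=e^{-\lambda_*}<1$ on $E^u$.

\smallskip\noindent{\bf Step 1: a coordinate.} Fix $r$ small. Let $\Pi$
be the nearest-point projection on the compact convex set
$\{x:\varphi+x\in\ms M,\ \|x\|\le r\}$, and let
$R(x)=S_1(\varphi+\Pi x)-\varphi-\sT\Pi x$. By Lemma \ref{pde}.(b), $R$
is bounded and $Cr$-Lipschitz on $H^{-1}$. Consider Hadamard's graph
transform, which sends $h:E^s\to E^u$ to
\begin{equation*}
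y\mapsto\sT^{-1}\big[\,h\big(\sT y+R^s(y+h(y))\big)-R^u(y+h(y))\,\big]\;.
\end{equation*}
For a suitable $C'$, it preserves the bounded $C'r$-Lipschitz
functions, and it is a contraction on them for the uniform norm. The
graph of its fixed point $h$ is mapped into itself by $\sT+R$.

Let $\mf g(x)=x^u-h(x^s)$. The point $x-\mf g(x)$ lies on the graph, so
$\mf g$ vanishes at its image. Comparing with this point gives
\begin{equation*}
\mf g\big(\sT x+R(x)+e\big)=\sT\mf g(x)+e^u+O(r)\,(\|\mf g(x)\|+\|e\|)\;.
\end{equation*}
Set $O=\{\rho:\|\rho-\varphi\|<r\}$ and
$Z_n=\sqrt N\,\mf g(X_n-\varphi)$. Then $\|Z_n\|\le C\sqrt N$ and, if
$X_n\in O$,
\begin{equation}
\label{Z}
Z_{n+1}=\sT Z_n+\xi^u_{n+1}+O(r)\,(\|Z_n\|+\|\xi_{n+1}\|)\;.
\end{equation}

\smallskip\noindent{\bf Step 2: the linear problem.} Fix
$\gamma>\max\{\dim E^u,\zeta/\lambda_*\}$, and let
$w(z)=(1+\|z\|)^{-\gamma}$ on $E^u$. Let
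$\Xi_n=\sum_{j=1}^n\sT^{-j}g_j$. We claim that, for some
$C_0\ge4^\gamma$ and all $n\ge1$, $z\in E^u$,
\begin{equation}
\label{gauss}
E\big[w\big(\sT^n(z+\Xi_n)\big)\big]\le C_0\,e^{-\zeta n}\,w(z)\;.
\end{equation}
The covariance of $\Xi_n$ is bounded above and below, uniformly in $n$.
Hence, on the ball $\|y\|\le(1+\|z\|)/2$, the density of $z+\Xi_n$ is
at most $Cw(z)$, while $\int w(\sT^ny)\,dy=Ce^{-\zeta n}$. Outside this
ball, $w(\sT^ny)\le2^\gamma e^{-\gamma\lambda_*n}w(z)$. This proves
\eqref{gauss}.

\smallskip\noindent{\bf Step 3: perturbation.} Fix $n$ such that
$2C_0\le e^{\epsilon n}$. We claim that, for some $r$ and all large
$N$,
\begin{equation}
\label{sup}
\mb E_\eta[\,w(Z_n);\ X_j\in O\text{ for }0\le j<n\,]
\le2C_0\,e^{-\zeta n}\,w(Z_0)\;,\qquad\eta\in O\;.
\end{equation}
Otherwise \eqref{sup} fails along sequences $r\to0$, $N\to\infty$,
$\eta^N\to\varphi$. We may assume that $Z_0$ converges or that
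$\|Z_0\|\to\infty$. If $Z_0\to z$, then by \eqref{Z} the upper limit of
the left-hand side is at most the expectation in \eqref{gauss}, a
contradiction. If $\|Z_0\|\to\infty$, then by Proposition
\ref{step}.(a), $\max_{j\le n}\|\xi_j\|\le\|Z_0\|^{1/2}$ outside an
event of probability $o(w(Z_0))$. In that case \eqref{Z} gives
$1+\|Z_n\|\ge e^{\lambda_*n}(1+\|Z_0\|)/2$ on the event in
\eqref{sup}. This is again a contradiction.

The lemma follows by iterating \eqref{sup}, because
$\mf cN^{-\gamma/2}\le w(Z_j)\le1$.
\end{proof}

\begin{lemma}
\label{low}
For every $V\in C(\ms M)$, $\liminf_N\Lambda_N(V)\ge V(\varphi)-\zeta$.
\end{lemma}

\begin{proof}
Now let $E^u$ be the span of the eigenfunctions with
\emph{non-negative} eigenvalues. Then $\vartheta=\|\sT|_{E^s}\|<1$,
and $\det\sT|_{E^u}=e^\zeta$ still. Let $Y_n=\sqrt N(X_n-\varphi)$. By
Lemma \ref{pde}.(b),
\begin{equation*}
Y_{n+1}=\sT Y_n+\xi_{n+1}+O(N^{-1/2}\|Y_n\|^2)\;.
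\end{equation*}
The covariance of $\Xi_n$ now lies between $\mf c$ and $Cn$. The image
of the unit ball of $E^u$ under $\sT^{-n}$ is contained in this ball
and has volume $\mf ce^{-\zeta n}$. Therefore, for $\|y\|\le1$,
\begin{equation*}
P\big[\|\sT^n(y+\Xi_n)\|<1\big]\;\ge\;\pi_n:=\mf c\,n^{-\dim E^u/2}e^{-\zeta n}\;.
\end{equation*}

Fix $n$. By Proposition \ref{step}.(a), there is $L\ge1$ such that
$\sum_{j\le n}\|\xi_j\|>(1-\vartheta)L/2$ has probability at most
$\pi_n/4$. Let $K$ be the set of configurations with $\|Y^u\|\le1$ and
$\|Y^s\|\le L$. It is not empty, as it contains the rounding of
$\varphi$. Fix a neighbourhood $O$ of $\varphi$. Uniformly over
$\eta\in K$, for $N$ large, the process stays in $O$ up to time $n$,
and ends in $K$, with probability at least $\pi_n/2$. Here we used
\eqref{conc} for non-integer times. By Lemma \ref{fk}.(c),
$\liminf\Lambda_N(V)\ge\inf_OV+n^{-1}\log(\pi_n/2)$. Let $n\to\infty$
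and shrink $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}.(b)]
Let $\lambda$ be the right-hand side of \eqref{ev}, and fix
$\epsilon>0$. By Lemma \ref{low}, only the upper bound remains. Every
$\rho\in\ms M$ has an open neighbourhood $O$ such that, for some
$\gamma$, all large $N$ and all $m$,
\begin{equation}
\label{loc}
\max_\eta\mb E_\eta\big[e^{\sum_{n<m}V(X_n)};\ X_n\in O\text{ for }n<m\big]
\le N^\gamma e^{(\lambda+2\epsilon)m}\;.
\end{equation}
For $\rho\in\ms S$ this follows from Lemma \ref{up}. For
$\rho\notin\ms S$ we have $S_1\rho\ne\rho$, by Lemma \ref{pde}.(c), so
that the probability to remain in a small $O$ for one step tends to
$0$. Take a finite subcover, with a common $\gamma$, and let $r$ be a
Lebesgue number for it.

Let $m=\lceil\log^3N\rceil$. By Proposition \ref{step}.(a), the event
that $\|\xi_n\|>N^{1/4}$ for some $n\le m$ has probability at most
$\exp(-\mf cN^{1/8})$. This is smaller than $e^{-Km}$ for every $K$,
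and we may discard it. On its complement, Lemma \ref{pde}.(a), (c) give
\begin{gather*}
\|S_2X_n-S_1X_n\|^2\le\ms E(S_1X_n)-\ms E(S_1X_{n+1})+CN^{-1/4}\;,\\
\|X_{n+2}-X_{n+1}\|\le\|S_2X_n-S_1X_n\|+CN^{-1/4}\;.
\end{gather*}
Hence $\sum_{n<m}\|X_{n+1}-X_n\|^2\le C$, and the path has length at
most $C\sqrt m$.

Cut the path each time it reaches distance $r$ from the previous cut
point. There are at most $C\sqrt m$ pieces, and each lies in an element
of the cover determined by its starting point. Sum over the cutting
times, and apply \eqref{loc} to each piece. By Lemma \ref{fk}.(b),
\begin{equation*}
\Lambda_N(V)\le\lambda+2\epsilon+C\,\frac{\log m+\log N}{\sqrt m}+o(1)\;,
\end{equation*}
which proves \eqref{ev}.

It remains to find the zeros of $\zeta$. If $\varphi\in\ms S$ is not
constant, then $\varphi'$ is an eigenfunction of $\mc H_\varphi$ with
eigenvalue $0$ which changes sign. Thus the top eigenvalue is positive.
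If $\varphi=a$ is constant, the top eigenvalue is $F'(a)$. Hence
$\zeta$ vanishes exactly on $\ms W\cup\bigcup_{k\ge2}\ms Z_k$.
\end{proof}

\section{Longer time-scales}

In this section we prove Theorem \ref{mt1}.(c). Fix $k\ge2$ and
$a\in\ms Z_k$. Let $\alpha=N^{1/(k+1)}$ and
$\theta=\alpha^{k-1}=N/\alpha^2$. Set
\begin{equation*}
x_n=\<X_n,1\>-a\;,\qquad y_n=\|X_n-\<X_n,1\>\|\;,\qquad z_n=\alpha x_n\;,
\end{equation*}
so that $\|X_n-a\|^2=x_n^2+y_n^2$. Let $\Phi$ be the time-one map of
$\dot x=F(a+x)$. As $F'(a)=0$, the operator $e^{\mc H_a}$ contracts
mean-zero functions by $e^{-4\pi^2}$. By Lemma \ref{pde}.(b), (d), if
$r$ is small and $X_n\in\ms B_r(a)$,
\begin{equation}
\label{xy}
y_{n+1}\le\frac{y_n}4+\frac{\|\xi_{n+1}\|}{\sqrt N}\;,\qquad
x_{n+1}=\Phi(x_n)+\frac{\<\xi_{n+1},1\>}{\sqrt N}+O(y_n^2)\;.
\end{equation}

Call a configuration \emph{flat} if it lies in $\ms B_r(a)$ and
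$y\le2N^{-1/2}\log^3N$. Call a trajectory \emph{good} if
$\|\xi_n\|\le\log^3N$ for all $n\le N$. By Proposition \ref{step}.(a),
a trajectory is good with probability $1-o(1)$, uniformly in its
starting point. A good trajectory which remains in $\ms B_r(a)$ for
$\lceil\log N\rceil$ steps is flat from then on, up to time $N$ or
until it leaves this ball.

Let $\mf b(z)=f_az^k$ and $\mc G=\frac12G(a)\partial_z^2+\mf b\,\partial_z$.
If $X_n$ is flat, \eqref{xy} reads
\begin{equation}
\label{z}
z_{n+1}=\Phi_N(z_n)+e_{n+1}\;,
\end{equation}
where $\Phi_N$ is the time-$\theta^{-1}$ map of
$\dot z=\alpha^kF(a+z/\alpha)=\mf b(z)[1+O(|z|/\alpha)]$. By
Proposition \ref{step}, conditionally on $X_n$,
\begin{equation}
\label{mom}
\theta\,E[e_{n+1}]=O(\alpha^{-1}\log^6N)\;,\quad
\theta\,E[|e_{n+1}|^3]=o(1)\;,\quad
\theta\,E[e_{n+1}^2]\to G(a)\;,
\end{equation}
where the last limit holds as $N\to\infty$ and $X_n\to a$.

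\begin{lemma}
\label{plow}
Let $O$ be a neighbourhood of $a$, and $\kappa'>\kappa(a)$. For $N$
large and all bounded $U$, $\Lambda_N(U)\ge\inf_OU-\kappa'/\theta$.
\end{lemma}

\begin{proof}
Let $K$ be the set of flat configurations with $|z|\le1$, and start
from $K$. By \eqref{z}, \eqref{mom} and the diffusion approximation
theorem \cite[Theorem 7.4.1]{EK}, the process $z_{\lfloor t\theta\rfloor}$,
stopped when it leaves $(-L,L)$, converges to the stopped diffusion
with generator $\mc G$ whenever $z_0$ converges. By Lemma
\ref{diff}.(b), we can choose $L$ and $t$ such that this diffusion
stays in $(-L,L)$ up to time $t$, and ends in $(-1,1)$, with
probability at least $3e^{-\kappa't}$, from every point of $[-1,1]$.
Good trajectories remain flat in the meantime, and \eqref{conc} keeps
the process in $O$ at non-integer times. Apply Lemma \ref{fk}.(c) with
time $\lceil t\theta\rceil$.
\end{proof}

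\begin{lemma}
\label{pup}
For each $a\in\ms Z_k$, fix $0<\lambda_a<\kappa(a)$. There is $r'>0$
such that $\limsup_N\theta\Lambda_N(V/\theta)\le0$ for every continuous
$V\le\sum_{a\in\ms Z_k}\lambda_a\mb 1_{\ms B_{r'}(a)}$.
\end{lemma}

\begin{proof}
Fix $a\in\ms Z_k$ and $\lambda_a<\lambda<\kappa(a)$. Let $w$ be the
function given by Lemma \ref{diff}.(a). The functions $\mf bw'$ and
$w''$ are continuous on $[-\infty,\infty]$. Suppose that $X_n$ is flat.
Along the flow which defines $\Phi_N$, the point $z$ moves by at most
$C|z|\min\{r^{k-1},|z|^{k-1}/\theta\}$. This displacement vanishes,
uniformly in $z$, for the topology of $[-\infty,\infty]$. Hence
\begin{equation*}
\theta\,[w(\Phi_N(z_n))-w(z_n)]=(\mf bw')(z_n)+O(r)+o(1)\;.
\end{equation*}
By Taylor's formula at $\Phi_N(z_n)$ and \eqref{mom},
$\theta\,E[w(z_{n+1})-w(z_n)\,|\,X_n]$ differs from
$\mc Gw(z_n)=-\lambda w(z_n)$ by an error which vanishes uniformly as
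$N\to\infty$ and then $r\to0$. Fix $r$ small. As $w\ge1$, the process
$e^{\lambda_an/\theta}w(z_n)$ is a supermartingale up to the first time
$\tau$ at which $X_n$ is not flat. As $w$ is bounded,
\begin{equation}
\label{expm}
\max_\eta\mb E_\eta[e^{\lambda_a\tau/\theta}]\le C\;.
\end{equation}
We take $r$ so small that the balls $\ms B_r(a)$, $a\in\ms Z_k$, are
disjoint, and that $F$ has no other zero within distance $2r$ of $a$.

We claim that, for $r'$ small, a good trajectory which visits
$\ms B_{r'}(a)$ and then leaves $\ms B_r(a)$ does not return to
$\ms B_{r'}(a)$ before time $N$. By \eqref{xy}, $y_n\le r'$ up to the
exit time, and $|x_{n+1}-x_n|<r/8$. At the exit time, therefore,
$r/2\le|x|\le2r$. Suppose that $xF(a+x)<0$ on one side of $0$. If
$r'^2$ is much smaller than $r^k$, then on that side $|x_n|$ decreases
whenever $|x_n|\ge r/8$. So the exit takes place on a side where
$xF(a+x)>0$. At that time the configuration is within $r'$ of
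$\ms M_J$, where $J=[a+r/2,1]$ if $x>0$ and $J=[0,a-r/2]$ if $x<0$. By
\eqref{trap} it remains within $r'$ of $\ms M_J$, and then
$|x_n|\ge r/2-r'>r'$. This proves the claim.

Consider the stay in $\ms B_r(a)$ which follows the first visit to
$\ms B_{r'}(a)$. If it lasts more than $\lceil\log N\rceil$ steps, let
$\tau_a$ be the number of consecutive flat states after these steps.
Otherwise let $\tau_a=0$. By the claim, up to time $N$ a good
trajectory spends at most $\lceil\log N\rceil+\tau_a$ steps in
$\ms B_{r'}(a)$. The time intervals counted by the variables $\tau_a$,
$a\in\ms Z_k$, are disjoint. By \eqref{expm} and the strong Markov
property, for each fixed $t>0$,
\begin{equation*}
\max_\eta\mb E_\eta\Big[\exp\Big\{\frac1\theta
\sum_{n<\lceil t\theta\rceil}V(X_n)\Big\}\Big]\le C+o(1)\;,
\end{equation*}
where $C$ does not depend on $t$. By Lemma \ref{fk}.(b),
$\limsup\theta\Lambda_N(V/\theta)\le t^{-1}\log C$. Let $t\to\infty$.
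\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}.(c)]
We argue by induction on $k$. Let $\ms J$ be a $\Gamma$-limit point of
$\theta\ms I_N$. By the previous step, which is part (b) if $k=2$,
$\ms J$ is infinite outside $\ms P(\ms W\cup\bigcup_{j\ge k}\ms Z_j)$.

Apply Lemma \ref{pup} to a function $V\ge0$ with $V(a)=\lambda_a$ on
$\ms Z_k$. By Lemma \ref{dual},
$\ms J(\mu)\ge\sum_{a\in\ms Z_k}\lambda_a\mu(\{a\})$. Thus
$\ms J\ge\ms K^{(k)}$.

By Lemmata \ref{plow} and \ref{dual}, $\ms J(\delta_a)\le\kappa(a)$ for
$a\in\ms Z_k$. If $a\in\ms Z_j$ with $j>k$, then $\ms J(\delta_a)=0$,
by Lemma \ref{plow} for the order $j$. If $a\in\ms W$, then
$\ms J(\delta_a)=0$ by \eqref{well2}. As $\ms J$ is convex,
$\ms J\le\ms K^{(k)}$.
\end{proof}

\section{Proof of Theorem \ref{mt2}}

We first show that nearby configurations communicate at an arbitrarily
small exponential cost. Let $|\eta|$ be the number of particles of
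$\eta$.

\begin{lemma}
\label{minor}
For each $\epsilon>0$ there are $0<\delta<1/4$ and $r>0$ such that, for
$N$ large and $\|\eta-\eta'\|\le2r$,
\begin{equation*}
p_{2\delta}(\eta,\eta')\ge2e^{-\epsilon N}\binom N{|\eta'|}^{-1}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\delta$ with $2\bar c\delta\le\min\{\epsilon/3,1\}$, and then
$\vartheta>0$ with $(c_0\delta)^\vartheta\ge e^{-\epsilon/3}$. Let
$q_t$ be the transition kernel of the exchanges alone, which is
symmetric. Say that $\sigma$, $\sigma'$ are \emph{close} if they differ
at no more than $\vartheta N$ sites.

We claim that, if $r$ is small, $q_\delta(\eta,\cdot)$ and
$q_\delta(\eta',\cdot)$ can be coupled so as to be close with
probability at least $1/2$. Divide $\bb T_N$ into $K$ intervals of
length at most $2N/K$. Given $K$, take $r$ small. All but
$\vartheta N/2$ of the discrepancies between $\eta$ and $\eta'$ can
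then be grouped in disjoint pairs, of opposite signs and in the same
interval.

Let each bond ring at rate $2N^2$, and let a fair coin decide whether
the exchange is performed. The second system uses the same rings and
coins as the first, with one exception. The first time the two lines of
a pair occupy the ends of a ringing bond, it uses the opposite coin.
Its coins are still independent and fair, and this operation removes
the two discrepancies. Up to that time, the distance between the two
lines is a simple random walk of rate $4N^2$. Hence a pair survives
until time $\delta$ with probability at most $C/(K\sqrt\delta)$. For
$K$ large, Markov's inequality proves the claim.

Let $\mf n=\binom N{|\eta'|}$. Under $q_\delta(\eta',\cdot)$, the set
of $\sigma'$ with $q_\delta(\eta',\sigma')<1/(4\mf n)$ has probability
at most $1/4$. By the claim, with $q_\delta(\eta,\cdot)$-probability at
least $1/4$, $\sigma$ is close to some $\sigma'$ with
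$q_\delta(\sigma',\eta')\ge1/(4\mf n)$. For such $\sigma$, $\sigma'$,
\begin{equation*}
p_\delta(\eta,\sigma)\ge e^{-\bar c\delta N}q_\delta(\eta,\sigma)\;,\qquad
p_\delta(\sigma,\eta')\ge e^{-\bar c\delta N}(c_0\delta)^{\vartheta N}
q_\delta(\sigma',\eta')\;.
\end{equation*}
For the first bound, ask for no flip mark. For the second one, ask for
one mark, writing the value of $\sigma'$, on each line where $\sigma$
and $\sigma'$ differ, and for no other mark. Summing over $\sigma$
gives $p_{2\delta}(\eta,\eta')\ge e^{-2\epsilon N/3}/(16\mf n)$.
\end{proof}

\subsection*{The reduced chain}

Choose neighbourhoods $O_a$ of the wells with disjoint closures. Let
$r_0$, $\mf c$ be such that \eqref{well}, \eqref{well2} hold for all of
them, and set $\epsilon=\mf c/10$. Take $\delta$ and $r\le r_0$ as in
Lemma \ref{minor}, with $\ms B_r(a)\subset O_a$.

By the law of large numbers, at least half of the configurations with
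$\lfloor aN\rfloor$ particles belong to $\ms B_r(a)$. Let $\nu_a$ be
the law at time $1-2\delta$ of the process started from the uniform
measure on those which do. By Lemma \ref{minor},
\begin{equation*}
p_1(\eta,\cdot)\ge e^{-\epsilon N}\nu_a\;,\qquad\eta\in\ms B_r(a)\;.
\end{equation*}
We use Nummelin's splitting \cite{Nu}. Whenever $X_n\in\ms B_r(a)$,
toss a coin with success probability $e^{-\epsilon N}$. Draw $X_{n+1}$
from $\nu_a$ in case of success, and from the residual law otherwise.
Fill in the interval $[n,n+1]$ with a bridge of the process. Let
$\tau\ge0$ be the time of the first success, and $\iota$ the
corresponding well.

We claim that, from any initial configuration,
\begin{equation}
\label{tail}
P[\tau>t]\le2\exp\{-t\,e^{-2\epsilon N}\}\;.
\end{equation}
Take $r'$ small, and a continuous $V:\ms M\to[0,1]$ which vanishes on
$\ms W$ and equals $1$ outside $\bigcup_a\ms B_{r'}(a)$. By Theorem
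\ref{mt1}, the $\Gamma$-limit points of $N\ms I_N$ are infinite outside
$\ms P(\ms W)$, so $N\Lambda_N(V/N)\to0$. By Lemma \ref{fk}.(a), the
process avoids these balls up to time $N^3$ with probability at most
$\exp\{-N^2+o(N^2)\}$. After such a visit, it is in $\ms B_r(a)$ at the
next integer time with probability $1-o(1)$, by \eqref{conc}. Thus each
block of $N^3+2$ steps contains a success with probability at least
$e^{-\epsilon N}/2$, which proves \eqref{tail}.

Define
\begin{equation*}
m_a=\mb E_{\nu_a}[\tau]\;,\qquad
R_N(a,a')=\frac{\mb P_{\nu_a}[\iota=a']}{m_a}\;,\quad a'\ne a\;.
\end{equation*}
Clearly $e^{\epsilon N}-1\le m_a\le Ce^{2\epsilon N}$. By \eqref{harn},
$\mb P_{\nu_a}[\iota=a']\ge\nu_a(\ms B_r(a'))e^{-\epsilon N}\ge e^{-CN}$.
Let $\ms G_a$ be the event that $\tau\le e^{3\epsilon N}$ and
$\eta_s\in O_a$ for all $s\le\tau$. On this event $\iota=a$. By
\eqref{well} and \eqref{tail},
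\begin{equation}
\label{good}
\mb P_{\nu_a}[\ms G_a^c]\le3e^{-7\epsilon N}\;.
\end{equation}
Therefore $e^{-CN}\le R_N(a,a')\le e^{-7\epsilon N}$, as required. Let
$\widehat{\ms L}_N$ be the generator with these rates.

\subsection*{Comparison of the eigenvalues}

Write $\beta=\beta_N\ge N$. The $\Gamma$-limit points of
$\beta\ms I_N$ and of $\beta\widehat{\ms I}_N$ are infinite outside
$\ms P(\ms W)$, so their conjugates depend only on the restriction of
$V$ to $\ms W$. Lemma \ref{dual} also applies to $\widehat{\ms I}_N$.
It is therefore enough to fix $V\in C(\ms M)$ equal to a constant $v_a$
on each $O_a$, and to show that
\begin{equation}
\label{goal}
\beta\Lambda_N(V/\beta)-\hat\lambda_N\;\to\;0\;,
\end{equation}
where $\hat\lambda_N$ is the Perron eigenvalue of
$\beta\widehat{\ms L}_N+v$.

Suppose first that $\beta\le e^{4\epsilon N}$. Then $\beta R_N\to0$, so
$\hat\lambda_N\to\max v$. The first term in \eqref{goal} has the same
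limit: the lower bound is \eqref{well2}, and the upper bound holds
because the $\Gamma$-limit points are infinite outside $\ms P(\ms W)$.
We assume from now on that $\beta\ge e^{4\epsilon N}$.

Let $\lambda=\lambda_N$ be bounded, $U=(V-\lambda)/\beta$, and
$C_1\ge\sup_N\|V-\lambda\|_\infty$. Define two positive matrices on
$\ms W$ by
\begin{equation*}
\mathsf M^\pm(a,a')=\mb E_{\nu_a}\big[e^{Y^\pm};\ \iota=a'\big]\;,\qquad
Y^\pm=\int_0^\tau U(\eta_s)\,ds\pm\frac{C_1}\beta\;.
\end{equation*}
They are finite by \eqref{tail}. Denoting the spectral radius by
$\varrho$, we claim that
\begin{equation}
\label{ren}
\varrho(\mathsf M^+)\le1\;\Rightarrow\;\Lambda_N(U)\le0\;,\qquad
\varrho(\mathsf M^-)\ge1\;\Rightarrow\;\Lambda_N(U)\ge0\;.
\end{equation}
Let $x>0$ be the Perron vector of $\mathsf M^+$, and
$u(\eta)=\mb E_\eta[e^{Y^+}x(\iota)]$. Decompose
$\mb E_\eta[e^{\int_0^1U}u(\eta_1)]$ according to the coin at time $0$.
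The event $\tau\ge1$ contributes $\mb E_\eta[e^{Y^+}x(\iota);\tau\ge1]$.
If $\eta\in\ms B_r(a)$, the event $\tau=0$ contributes at most
\begin{equation*}
e^{-\epsilon N}e^{C_1/\beta}\nu_a(u)
=e^{-\epsilon N}e^{C_1/\beta}(\mathsf M^+x)(a)
\le\mb E_\eta[e^{Y^+}x(\iota);\tau=0]\;.
\end{equation*}
Thus $e^{\ms L_N+U}u\le u$, and $\Lambda_N(U)\le0$. The second
implication is proved in the same way.

We now estimate $\mathsf M^\pm$. We have $|Y^\pm|\le C_1(\tau+1)/\beta$,
which vanishes uniformly on $\{\tau\le e^{3\epsilon N}\}$. By
\eqref{tail},
\begin{equation*}
E\big[(\tau+1)e^{|Y^\pm|};\ \tau>e^{3\epsilon N}\big]\le\exp\{-e^{\epsilon N}/2\}\;,
\end{equation*}
which is negligible with respect to $e^{-CN}$. Hence, for $a'\neq a$,
\begin{equation*}
\mathsf M^\pm(a,a')=[1+o(1)]\,m_a\,R_N(a,a')\;.
\end{equation*}
On $\ms G_a$ we have $\beta Y^\pm=\tau(v_a-\lambda)\pm C_1$. By
\eqref{good}, $\mb E_{\nu_a}[(\tau+1)e^{|Y^\pm|};\ms G_a^c]\to0$. As
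$m_a\to\infty$, the row sums satisfy
\begin{equation*}
\beta\Big[\sum_{a'}\mathsf M^\pm(a,a')-1\Big]
=\beta\,\mb E_{\nu_a}[e^{Y^\pm}-1]=m_a\,[v_a-\lambda+o(1)]\;.
\end{equation*}
In matrix form,
\begin{equation}
\label{mat}
{\rm diag}(\beta/m_a)\,(\mathsf M^\pm-I)=Q^\pm+{\rm diag}(v_a-\lambda+o(1))\;,
\end{equation}
where $Q^\pm$ is a Markov generator whose rates are $1+o(1)$ times
those of $Q=\beta\widehat{\ms L}_N$. The Perron eigenvalue of
\eqref{mat} has the sign of $\varrho(\mathsf M^\pm)-1$.

The rates of $Q$ may be very large, so these relative errors need an
argument. Let $A$ be a large constant. For a bounded vector $q$, the
Perron eigenvalue of $Q+q$ has the sign of
$\varrho\big((A-Q)^{-1}{\rm diag}(A+q)\big)-1$. By the matrix-forest
theorem \cite{CA}, each entry of $(A-Q)^{-1}$ is a ratio of two
polynomials in $A$ and in the rates, with non-negative coefficients and
degree at most $|\ms W|$. The entries of $(A-Q^\pm)^{-1}$ are therefore
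$1+o(1)$ times those of $(A-Q)^{-1}$. This factor is absorbed by a
change of $q$ of size $o(1)$.

It follows that, for fixed $\vartheta>0$ and $N$ large, the Perron
eigenvalue of \eqref{mat} is negative if
$\lambda=\hat\lambda_N+\vartheta$, and positive if
$\lambda=\hat\lambda_N-\vartheta$. By \eqref{ren},
$|\beta\Lambda_N(V/\beta)-\hat\lambda_N|\le\vartheta$. This proves
\eqref{goal} and Theorem \ref{mt2}. \qed

\appendix

\section{The limiting equations}

Let $\ms E(\rho)=\int_{\bb T}\{\frac12(\nabla\rho)^2-W(\rho)\}$, where
$W'=F$.

\begin{lemma}
\label{pde}
Let $\rho,\rho'\in\ms M$, and $w_t=S_t\rho-S_t\rho'$.
\begin{itemize}
\item[(a)] $\sup_{t\le1}\|w_t\|^2+\int_0^1\|w_t\|_2^2\,dt
+\|w_1\|_{H^1}^2\le C\|w_0\|^2$.
\item[(b)] For $\varphi\in\ms S$,
$\|w_1-e^{\mc H_\varphi}w_0\|\le C(\|\rho-\varphi\|+\|\rho'-\varphi\|)\,\|w_0\|$.
\item[(c)] $\ms E\circ S_1$ is Lipschitz on $\ms M$, and
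$\ms E(S_1\rho)-\ms E(S_2\rho)\ge\|S_2\rho-S_1\rho\|^2$. The fixed
points of $S_1$ belong to $\ms S$, and the $S_t$-invariant probability
measures are concentrated on $\ms S$.
\item[(d)] If $\rho'$ is the constant $\<\rho,1\>$, then
$|\<w_1,1\>|\le C\|w_0\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_tw=\Delta w+qw$ with $|q|\le C$. Pairing with
$(1-\Delta)^{-1}w$ gives
$\frac d{dt}\|w\|^2\le-\|w\|_2^2+C\|w\|^2$. This bounds the first two
terms in (a). Hence $\|w_t\|_2\le C\|w_0\|$ for some $t\le1/2$, and
parabolic smoothing bounds the third one.

For (b), write
$w_1-e^{\mc H_\varphi}w_0=\int_0^1e^{(1-t)\mc H_\varphi}[q_t-F'(\varphi)]w_t\,dt$.
Here $|q_t-F'(\varphi)|\le C(|S_t\rho-\varphi|+|S_t\rho'-\varphi|)$.
Use the embedding $L^1(\bb T)\subset H^{-1}(\bb T)$, the Schwarz
inequality and (a).

The Lipschitz bound in (c) follows from (a). Moreover,
$\ms E(S_1\rho)-\ms E(S_2\rho)=\int_1^2\|\partial_tS_t\rho\|_2^2\,dt$.
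This quantity dominates $\|S_2\rho-S_1\rho\|^2$, vanishes only if
$S_1\rho\in\ms S$, and has mean zero under an invariant measure.

Finally, in (d), $\frac d{dt}\<w_t,1\>=F'(S_t\rho')\<w_t,1\>+O(\|w_t\|_2^2)$
and $\<w_0,1\>=0$, so that the bound follows from (a).
\end{proof}

\begin{lemma}
\label{diff}
Let $k\ge2$, $a\in\ms Z_k$, $\mf b(z)=f_az^k$ and
$\mc G=\frac12G(a)\partial_z^2+\mf b\,\partial_z$. Then
$\kappa=\kappa(a)$ is positive, and:
\begin{itemize}
\item[(a)] For $0<\lambda<\kappa$ there is a bounded $C^2$ function
$w\ge1$ with $\mc Gw=-\lambda w$, such that $\mf bw'$ and $w''$ have
finite limits at $\pm\infty$.
\item[(b)] For $\kappa'>\kappa$ there are $L$ and $t$ such that, from
every point of $[-1,1]$, the diffusion generated by $\mc G$ stays in
$(-L,L)$ up to time $t$ and ends in $(-1,1)$ with probability at least
$3e^{-\kappa't}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $G=G(a)$, and let $\Theta'=\mf b/G$. The operator \eqref{osc}
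equals
\begin{equation*}
-e^\Theta\mc Ge^{-\Theta}=\tfrac G2\,(\partial_z-\Theta')^*(\partial_z-\Theta')
\end{equation*}
and has discrete spectrum. As $a$ is not a well, $e^\Theta\notin L^2$,
so $\kappa>0$. The principal Dirichlet eigenvalues $\kappa_L$ on
$(-L,L)$ decrease to $\kappa$. For $t\ge1$, the probability in (b) is
at least $\mf c_Le^{-\kappa_Lt}$. This proves (b).

The ground state of \eqref{osc} yields $h>0$ with $\mc Gh=-\kappa h$.
As $1/\mf b$ is integrable at infinity, for $L$ large there is a $C^2$
function $g\ge1$ such that $g\le2$ and $g'=-4\kappa/\mf b$ on
$\{|z|\ge L\}$. On this set $\mc Gg\le-2\kappa\le-\lambda g$. For $A$
large, $\mc G(g+Ah)\le-\lambda(g+Ah)$ on all of $\bb R$.

Let $\tau$ be the explosion time, and $w(z)=E_z[e^{\lambda\tau}]$. By
optional stopping, $w\le g+Ah$, so $w$ is locally bounded. Using $g$
until the diffusion enters $[-L,L]$ or explodes, we get
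$w\le2\sup_{[-L,L]}w$. By the strong Markov property,
$\mc Gw=-\lambda w$, that is,
\begin{equation*}
(e^{2\Theta}w')'=-(2\lambda/G)\,e^{2\Theta}w<0\;.
\end{equation*}
Thus $w$ is eventually monotone and has limits at $\pm\infty$. At an
end where $\Theta\to-\infty$, the limit of $e^{2\Theta}w'$ is $0$,
because $w$ is bounded. At both ends, therefore, l'H\^opital's rule
applies to $e^{2\Theta}w'/(e^{2\Theta}/\mf b)$. It gives
$\mf bw'\to-\lambda w(\pm\infty)$, and then $w''\to0$.
\end{proof}

\end{document}
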